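\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}

\title{A Dynamical Folk Theorem for Replicator Dynamics\\ of Repeated Social Dilemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which long-run behaviors natural selection can produce in a repeated game when no strategy is excluded, and show that it can approximate every smooth flow. Fix a prisoner's dilemma, snowdrift, stag hunt or harmony game, and a continuation probability close enough to one. For every smooth flow on a closed manifold, this one game has an open set of initial populations whose replicator trajectories converge to invariant manifolds carrying that flow, up to a change of time unit and an arbitrarily small $C^k$ error. The average payoff can be prescribed in advance, anywhere between the minmax payoff and that of mutual cooperation. The same holds for a finite number of rounds, large enough in terms of the flow, with exactly one exception: the prisoner's dilemma, where interior trajectories are known to converge. In particular, every snowdrift game, repeated sufficiently often, has open sets of fully mixed populations that approach periodic orbits, and others that approach chaotic invariant sets. The payoffs of the base game are never tuned. The flow is encoded in correlations of the initial population that selection conserves.
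\end{abstract}

\section{Introduction}
Repeated games are the basic model of direct reciprocity, and the replicator dynamics are the basic model of selection among their strategies. To predict whether reciprocity leads to cooperation, one needs to know where the trajectories go. Do they converge? If they do not, what else can happen? Does repetition leave the population better off? Static analysis cannot settle these questions. The folk theorems provide an abundance of equilibria \cite{FM86,BK}, and evolutionarily stable strategies typically do not exist \cite{BL,GV}.

Global answers are mostly confined to restricted families of strategies. Ramazi and Cao \cite{RC} proved that every trajectory converges in the repeated snowdrift game with the strategies ALLC, TFT, STFT and ALLD, and found that repetition promotes cooperation in that model. Russell, Leung and Turrini \cite{RLT} recently applied similar ratio arguments to action sequences in a prisoner's dilemma with restarts. For the unrestricted strategy set, the principal result is Cressman's theorem \cite{Cr96} that interior trajectories of the finitely repeated prisoner's dilemma converge to mutual defection. In the other direction, Nowak and Sigmund found oscillations among selected reactive strategies \cite{NS89}, and numerical chaos among memory-one strategies under recurrent mutation \cite{NS93}. Mutation also creates limit cycles among three strategies \cite{TRS}. However, a list of strategies spans only a face of the full simplex, and the omitted strategies may invade whatever is found there. Askenazi-Golan \emph{et al.} \cite{AG} proved a folk theorem for learning agents with finite recall. It describes the payoffs attained by convergence to strict equilibria.

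Complicated dynamics are easier to obtain when the interactions can be designed. Smale \cite{Sm} embedded arbitrary flows in competitive systems. Kozlov and Vakulenko \cite{KV} realized structurally stable dynamics in Lotka--Volterra systems, and Andrade, Frongillo and Piliouras \cite{AFP} approximated arbitrary flows for a finite time on invariant subsets of matrix games. In these works the interaction law is chosen to fit the flow. A repeated game offers no such freedom, since four numbers and the horizon determine all of its payoffs.

We show that repeated games are nevertheless dynamically universal. In each of the four standard social dilemmas, a \emph{single} discounted game approximates \emph{every} smooth flow on a closed manifold, for all time and from an open set of initial states (Theorem~\ref{th:disc}). Finite repetitions do so in every dilemma other than the prisoner's dilemma (Theorem~\ref{th:fin}). Hence Cressman's theorem covers the only dilemma in which convergence holds for all horizons (Corollary~\ref{cor}). We are not aware of an earlier proof that an open set of populations approaches chaotic invariant sets in a repeated game with all strategies admitted.

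The proof lets the players use their actions to play an auxiliary game, whose first integrals store an arbitrary polynomial nonlinearity. Several ingredients have a history. Nonlinearities are obtained from first integrals in \cite{KV,AFP}, and the realization of vector fields on invariant manifolds is a method of Pol\'a\v cik and Vakulenko (see \cite{Va}). We also use signalling by early moves \cite{Ro}, symmetry breaking by mixing \cite{Bh}, terminal reward phases \cite{BK}, exact payoff accounting under discounting \cite{FM91}, and the decomposition of replicator dynamics along subgames \cite{Cr03}. What is new is the auxiliary game, which can be implemented exactly with arbitrary real payoffs, and the proof that its dynamics survive the presence of all other strategies.

Section~\ref{sec:pf} sets up the model. Section~\ref{sec:main} proves the results and interprets them, and Section~\ref{sec:end} concludes.

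\section{Problem formulation}\label{sec:pf}
The \emph{base game} $G$ is symmetric, with actions $C$ and $D$ and payoff matrix
\[
\bordermatrix{~&C&D\cr C&R&S\cr D&T&P\cr},\qquad
\min\{T,R\}>\mu:=\max\{S,P\},\quad T\ne R,\quad S\ne P.
\]
We call such a game a \emph{social dilemma}. There are four kinds: the prisoner's dilemma ($T>R>P>S$), the snowdrift game ($T>R>S>P$), the stag hunt ($R>T>P>S$) and the harmony game ($R>T>S>P$). Against $D$, a player earns at most $\mu$.

A \emph{history} $h$ is a sequence of $|h|$ pairs (own action, opponent's action). The same history seen by the opponent is $\bar h$, and $h$ is \emph{symmetric} if $h=\bar h$. A \emph{strategy} assigns an action to every history. It is \emph{consistent} with $h$ if it prescribes the own actions recorded in $h$. In the game $G^m$ there are $m$ rounds, and we put $w=1$. In the game $G_w$, $0<w<1$, there are infinitely many. In both, $u(s,s')$ is the total payoff of $s$ against $s'$, with round $i$ weighted by $w^{i-1}$.

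Let $\Sigma$ be the set of \emph{all} strategies, and let $\Delta$ be the set of Borel probability measures on $\Sigma$ with the total variation norm. For $G^m$, this is an ordinary simplex. Extending $u$ bilinearly, the replicator dynamics are
\begin{equation}\label{RD}
\dot x(ds)=[u(s,x)-u(x,x)]\,x(ds).
\end{equation}
They are well posed because $u$ is bounded and measurable \cite{OR}. We write $x_s=x(\{s\})$. The \emph{average payoff per round} is $u(x,x)/m$ or $(1-w)u(x,x)$, respectively.

A \emph{target} consists of a smooth vector field $V$ on a closed Riemannian manifold $M$, an integer $k\ge1$ and a tolerance $\epsilon>0$. A repeated game \emph{realizes the target at payoff $v$} if there are $c>0$, open sets $\mc U\subset\mc U'\subset\Delta$ and a continuous map $\Pi:\mc U'\to M$ with $\Pi(\mc U)=M$, such that every trajectory starting in $\mc U$ stays in $\mc U'$ and has the following properties.
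\begin{itemize}
\item[(R1)] The curve $y(t)=\Pi(x(t))$ satisfies $|\dot y-cV(y)|\le c\epsilon$ for all $t\ge0$.
\item[(R2)] The trajectory converges to a compact invariant manifold $\mc M\subset\mc U'$, which may depend on $x(0)$. The map $\Pi$ takes $\mc M$ diffeomorphically onto $M$, and takes the vector field \eqref{RD} on $\mc M$ to $c\tilde V$, where $\|\tilde V-V\|_{C^k}<\epsilon$.
\item[(R3)] The average payoff per round is within $\epsilon$ of $v$ for all $t\ge0$.
\end{itemize}
Being open and nonempty, $\mc U$ contains states of full support, and in $G^m$ it has positive volume. Our problem is to determine which targets are realized.

\section{Universality result}\label{sec:main}
Fix a target and $v\in(\mu,R)$, and put $r=k+1$. We reproduce the target first in a third-order equation, then in an auxiliary matrix game, and then on a face of $\Delta$. Finally we pass from that face to an open set.

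We say that a vector field \emph{represents the target} on a compact invariant $C^r$ manifold $\mc N$, through a smooth map $\Pi$ defined near $\mc N$ and with speed $c>0$, if $\Pi$ takes $\mc N$ diffeomorphically onto $M$ and takes the field to $c\tilde V$ with $\|\tilde V-V\|_{C^k}<\epsilon$. Appendix A defines \emph{$\lambda$-attracting} manifolds and recalls their persistence (Lemma~\ref{lem:nh}). By that lemma, the property of representing the target on a $\lambda$-attracting manifold survives $C^r$-small perturbations, with the same $\Pi$ and $c$.

\subsection{A universal third-order equation}
A polynomial is \emph{multi-affine} if it has degree at most one in each variable. By the Routh--Hurwitz criterion, there is $\lambda_0\in(0,1)$ such that all roots of $s^2+s+1$ and of $s^3+s^2+s+\frac12$ have real part less than $-\lambda_0$.

\begin{proposition}\label{prop:jerk}
For every $\lambda\in(0,\lambda_0)$ there are $d\ge1$ and a multi-affine map $F:\RR^d\to\RR^d$ such that
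\begin{equation}\label{jerk}
A'''+A''+A'=F(A)
\end{equation}
represents the target on a $\lambda$-attracting manifold in $\RR^{3d}$.
\end{proposition}
\begin{IEEEproof}
Embed $M$ in a Euclidean space. Let $\jmath$ be the inclusion and $\pi$ the nearest-point retraction of a tubular neighborhood. Regarding $V$ as a derivation, define
\[
F_\eta(y)=-\tfrac12\,(y-\pi(y))+(\eta V\jmath+\eta^2V^2\jmath+\eta^3V^3\jmath)(\pi(y)).
\]
In the space of triples $(y,y',y'')$, the equation $y'''+y''+y'=F_\eta(y)$ leaves invariant the image $\mc N_\eta$ of $(\jmath,\eta V\jmath,\eta^2V^2\jmath)$. The map $\Pi=\pi(y)$ takes the field on $\mc N_\eta$ to $\eta V$.

For $\eta=0$, the manifold consists of equilibria, and the transverse eigenvalues are roots of the two polynomials above. So $\mc N_0$ is $\lambda$-attracting. By Lemma~\ref{lem:nh}, so is $\mc N_\eta$ for small $\eta>0$. Fix such an $\eta$, and replace $F_\eta$ by a polynomial map $\tilde F$ so $C^r$-close to it near $M$ that the target is still represented on a $\lambda$-attracting manifold.

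Let $n\ge1$ bound the degree of $\tilde F$. Introduce $n$ copies $A_{i,1},\dots,A_{i,n}$ of each variable $y_i$. Replacing each power $y_i^l$ by $A_{i,1}\cdots A_{i,l}$ turns $\tilde F$ into a multi-affine map $\hat F$. Put
\[
F_{i,l}(A)=\hat F_i(A)-\tfrac12(A_{i,l}-A_{i,1}).
\]
Under \eqref{jerk}, each difference $A_{i,l}-A_{i,1}$ solves the linear equation with characteristic polynomial $s^3+s^2+s+\frac12$. On the invariant subspace where these differences and their derivatives vanish, \eqref{jerk} is the equation with $\tilde F$. Hence the linearized flow transverse to our manifold is block triangular, and both diagonal blocks decay at a rate greater than $\lambda$. By variation of constants, the manifold is $\lambda$-attracting in $\RR^{3d}$.
\end{IEEEproof}

\subsection{The exchange game}
A \emph{stable endgame} is a symmetric two-player game with a finite strategy set $\Theta$, a payoff matrix $E$ and a completely mixed equilibrium $q^*$, at which the Jacobian $J$ of the replicator dynamics on the simplex is Hurwitz. Its equilibrium payoff is $v_E$. The \emph{trivial} endgame has one strategy and $E=0$.

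Given a stable endgame, an integer $d$ and numbers $a,b,K>0$, we define the \emph{exchange game}. Its pure strategies are called \emph{types} and form a set $\mc T$. Each type has a \emph{name} $j\in\{0,1^+,1^-,\dots,d^+,d^-\}$ and an endgame strategy $\tau\in\Theta$. A type with name $0$ is a \emph{caller} and also has a vector $\xi\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_d\}\subset\RR^d$. Any other type is a \emph{responder} and also has a vector $\sigma\in\{0,1,2\}^d$. The payoff $U$ is defined as follows.
\begin{itemize}
\item If the names are equal, $U=E(\tau,\tau')-v_E-K$.
\item If a responder meets a caller with $\xi=\pm\mathbf e_i$, their respective payoffs are $(0,0)$, $\pm(a,a)$ or $\pm(b,-b)$, according as $\sigma_i=0$, $1$ or $2$.
\item In all other cases $U=0$.
\end{itemize}
We take $b/a$ close to one. The choice between $\sigma_i=1$ and $\sigma_i=2$ then matters little to the responder and much to the caller.

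On $\{0,1,2\}$, define a probability vector $\nu$ and two functions by
\[
\nu=\Big(\tfrac12,\tfrac{b}{2(a+b)},\tfrac{a}{2(a+b)}\Big),\qquad
\psi=(-1,1,1),\qquad \zeta=\big(0,\sqrt{2a/b},-\sqrt{2b/a}\big).
\]
Under $\nu$, the functions $\psi$ and $\zeta$ are uncorrelated, with mean zero and variance one. Write $\psi_i=\psi(\sigma_i)$ and $\zeta_i=\zeta(\sigma_i)$. With $\kappa=ab/(a+b)$ and $\chi=(b-a)/\sqrt{2ab}$, the payoffs of a responder and a caller against each other are, respectively,
\begin{equation}\label{pay}
\kappa\sum_i\xi_i(1+\psi_i-\chi\zeta_i)\qquad\text{and}\qquad\sqrt{ab/2}\,\sum_i\xi_i\zeta_i.
\end{equation}

Extend $\xi_i,\psi_i,\zeta_i$ by zero to all types. Let $\mc E\subset\RR^{\mc T}$ be the span of all functions of $(j,\tau)$, the functions $\xi_i$, and the functions $\psi_i-\chi\zeta_i$. By \eqref{pay}, $U(\cdot,\rho')\in\mc E$ for every type $\rho'$. Given an interior reference distribution $z^*$ on $\mc T$, let $p(z)$ be the orthogonal projection of $(\log(z_\rho/z^*_\rho))_{\rho\in\mc T}$ onto $\mc E^\perp$. Then $p$ is a first integral of the replicator vector field $X$ of the exchange game.

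Every interior $z$ is, in a unique way, proportional to $z^*e^{p}$ times
\begin{equation}\label{tilt}
\frac{q_0(\tau)}{q^*(\tau)}\,e^{\beta\cdot\xi}\quad\text{for name }0,\qquad
\frac{q_{i^\pm}(\tau)}{q^*(\tau)}\,e^{\varphi_i\pm\gamma_i+\sum_l\alpha_l(\psi_l-\chi\zeta_l)}\quad\text{for name }i^\pm,
\end{equation}
where $p=p(z)$, $\alpha,\beta,\gamma,\varphi\in\RR^d$, and the $q_j$ are interior distributions on $\Theta$. So $p$ and $Y=(\alpha,\beta,\gamma,\varphi,(q_j))$ are smooth global coordinates.

\begin{proposition}\label{prop:ex}
Fix a stable endgame and a neighborhood $\mc O$ of $q^*$. There are $d$ and $a_0$ such that whenever
\begin{equation}\label{range}
a\ge a_0,\qquad T-S\le b-a\le2(T-S),\qquad R-P\le K\le2(R-P),
\end{equation}
one can choose $z^*$, a compact set $\mc W=\{|p|\le p_0\}\times\mc Q$ with $p_0>0$, a smooth map $\Pi:\mc W\to M$ and $c>0$ with the following properties.
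\begin{enumerate}
\item The set $\mc Q$ has smooth boundary, and $X$ points strictly inward on $\{|p|\le p_0\}\times\partial\mc Q$.
\item For $|p|\le p_0$, the complete orbits contained in $\{p\}\times\mc Q$ form a manifold $\mc N_p$, on which $X$ represents the target through $\Pi$ with speed $c$.
\item On $\mc W$, we have $|D\Pi\,X-cV\circ\Pi|<c\epsilon$, and the conditional law of $\tau$ given any name lies in $\mc O$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Choose $\lambda\in(0,\lambda_0)$ such that the eigenvalues of $J/K$ have real parts less than $-\lambda$ for all $K$ in \eqref{range}. Take $d$ and $F$ from Proposition~\ref{prop:jerk}. Put
\[
n=2d+1,\qquad\delta=\chi^{1/d},\qquad\omega=\frac{K^2}{\kappa d(b-a)}.
\]
As $a\to\infty$, the numbers $\chi,\delta,\omega$ tend to zero. All estimates below are uniform under \eqref{range}.

\emph{The reference distribution.} Writing $\boldsymbol\psi=(\psi_1,\dots,\psi_d)$, define
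\[
f_i=\chi\big(\tfrac14-4d\big)\psi_i-4d\chi\delta\,F_i(\boldsymbol\psi/\delta).
\]
Since $F$ has degree at most $d$, we have $\max|f_i|=O(\chi\delta^{1-d})=O(\delta)$. Set
\[
z^*(i^\pm,\tau,\sigma)=\frac{q^*(\tau)}{n}\,\Big[1\pm\Big(\frac{\zeta_i}4+f_i\Big)\Big]\prod_l\nu(\sigma_l),
\]
\[
z^*(0,\tau,\pm\mathbf e_i)=\frac{q^*(\tau)\,\omega}{2n},\qquad
z^*(0,\tau,0)=\frac{q^*(\tau)(1-d\omega)}{n}.
\]
These weights sum to one and are positive for large $a$.

\emph{The equations on $\{p=0\}$.} On this set, given the name $j$, the variable $\tau$ has law $q_j$ and is independent of $\xi$ or $\sigma$. Let $\bar z_j$ be the frequency of name $j$, let $\langle\cdot\rangle$ be the mean under $z$, and put $K_j=K+v_E-q_j^\top Eq_j$. Comparing \eqref{pay} with \eqref{tilt} gives
\begin{equation}\label{exact}
\begin{gathered}
\dot\alpha_i=\kappa\langle\xi_i\rangle,\qquad
\dot\beta_i=\sqrt{ab/2}\,\langle\zeta_i\rangle,\qquad
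\dot\varphi_i\pm\dot\gamma_i=K_0\bar z_0-K_{i^\pm}\bar z_{i^\pm}+\sum_l\dot\alpha_l,\\
\dot q_j(\tau)=\bar z_j\,q_j(\tau)\big[(Eq_j)_\tau-q_j^\top Eq_j\big].
\end{gathered}
\end{equation}
Let $\EE_\alpha$ be the mean under the product law proportional to $\prod_l\nu(\sigma_l)e^{\alpha_l(\psi_l-\chi\zeta_l)}$, and let $\Psi$ be the normalizing constant of that law. Put $\Lambda_i=\EE_\alpha[\zeta_i/4+f_i]$. With $Z$ determined by $\sum_j\bar z_j=1$, summation over the types yields
\begin{gather*}
\bar z_{i^\pm}=\frac{\Psi e^{\varphi_i\pm\gamma_i}(1\pm\Lambda_i)}{Z},\qquad
\bar z_0=\frac{1+\omega\sum_l(\cosh\beta_l-1)}{Z},\qquad
\langle\xi_i\rangle=\frac{\omega\sinh\beta_i}{Z},\\
\langle\zeta_i\rangle=\frac{2\Psi}{Z}\sum_le^{\varphi_l}\Big(\cosh\gamma_l\;\EE_\alpha\zeta_i+\sinh\gamma_l\;\EE_\alpha\big[\zeta_i(\zeta_l/4+f_l)\big]\Big).
\end{gather*}

\emph{Rescaling.} Substitute
\[
\alpha=\delta A,\quad\beta=\frac{d(b-a)}{K}\,\delta B,\quad\gamma=4d\chi\delta\,\Gamma,\quad
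\varphi=\sqrt\delta\,\Phi,\quad q_j=q^*+\chi\delta^2Q_j,
\]
and let the new variables range over a fixed bounded set. Then $\Psi=1+O(\delta^2)$, $Z=n+O(\sqrt\delta)$ and $K_j=K+O(\chi\delta^2)$. Moreover,
\[
\EE_\alpha\psi_i=\delta A_i+O(\delta^2),\qquad
\EE_\alpha\zeta_i=-\chi\delta A_i+O(\chi\delta^2),\qquad
\EE_\alpha\zeta_i^2=1+O(\delta).
\]
The middle estimate holds because $\psi=1$ wherever $\zeta\ne0$, so that
$\EE_\nu[\zeta e^{y(\psi-\chi\zeta)}]=e^y(-\chi y+O(\chi^2y^2))$.
Since $F$ is multi-affine and the $\psi_l$ are independent,
\[
\EE_\alpha F(\boldsymbol\psi/\delta)=F(\EE_\alpha\boldsymbol\psi/\delta)=F(A)+O(\delta).
\]
Hence $\Lambda_i=-4d\chi\delta\,[A_i+F_i(A)+O(\delta)]$. Also, $\EE_\alpha[\zeta_i(\zeta_l/4+f_l)]$ is $\frac14+O(\delta)$ if $l=i$, and is $O(\delta)$ otherwise. Consequently,
\begin{align*}
\langle\xi_i\rangle&=\tfrac{K\delta}{n\kappa}\,[B_i+O(\sqrt\delta)],&
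\langle\zeta_i\rangle&=\tfrac{2d\chi\delta}{n}\,[\Gamma_i-A_i+O(\sqrt\delta)],\\
\tfrac12(\bar z_{i^+}+\bar z_{i^-})-\bar z_0&=\tfrac{\sqrt\delta}{n}\,[\Phi_i+O(\sqrt\delta)],&
\tfrac12(\bar z_{i^+}-\bar z_{i^-})&=\tfrac{4d\chi\delta}{n}\,[\Gamma_i-A_i-F_i(A)+O(\sqrt\delta)].
\end{align*}
Insert these into \eqref{exact} and use $Kt/n$ as time. Up to errors $O(\sqrt\delta)$, we obtain
\begin{equation}\label{limit}
A'=B,\qquad B'=\Gamma-A,\qquad\Gamma'=A-\Gamma+F(A),\qquad\Phi'=-\Phi,\qquad Q_j'=K^{-1}JQ_j.
\end{equation}
The estimates also hold for complex values of the new variables in a bounded set, where all the functions are holomorphic. By Cauchy's inequalities, the errors are therefore $O(\sqrt\delta)$ in $C^r$.

\emph{Conclusion.} The first three equations of \eqref{limit} are equivalent to \eqref{jerk}. The others are decoupled and decay at a rate greater than $\lambda$. So \eqref{limit} represents the target on a $\lambda$-attracting manifold. By Lemma~\ref{lem:nh}, the same is true of $X$ on $\{p=0\}$ for $a\ge a_0$. Compactness of the range of $K$ makes $a_0$ independent of $K$, and we increase $a_0$ so that $q_j\in\mc O$ near the manifold.

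Extend $\Pi$ independently of $p$. The manifold is asymptotically stable in $\{p=0\}$, so it has a smooth strict Lyapunov function there \cite{Wi}. Let $\mc Q$ be a small sublevel set. Properties 1)--3) hold for $p=0$. By continuity and Lemma~\ref{lem:nh}, they hold for all small $p$.
\end{IEEEproof}

\subsection{Playing the exchange game inside the repeated game}
A \emph{protocol} assigns a nonempty set of \emph{admissible} actions to each history. A history is \emph{regular} if both players have used only admissible actions in it. It is \emph{forced} if it is regular and only one action is admissible there. After an asymmetric history a protocol can prescribe any outcome, with the mirror outcome after the mirror history. After a symmetric one it can prescribe $CC$ or $DD$.

A \emph{plan} chooses an admissible action at each regular history that is consistent with its own earlier choices. We identify it with the strategy that makes these choices and plays $D$ at all other histories. Thus a plan answers any violation of the protocol by permanent defection. A protocol \emph{implements} the exchange game if its plans can be identified with the types so that
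\begin{equation}\label{impl}
u(\rho,\rho')=u_0+\theta\,U(\rho,\rho')\qquad(\rho,\rho'\in\mc T)
\end{equation}
for constants $u_0$ and $\theta>0$.

We call the protocol \emph{strict} on a set of forced histories if the following holds. For every compact set of interior distributions $z$ on $\mc T$ whose conditional laws of $\tau$ lie in $\mc O$, there is $c_0>0$ such that
\begin{equation}\label{strict}
\sum_{\rho'\text{ consistent with }\bar h}z_{\rho'}\,[u(\rho,\rho')-u(s,\rho')]\ge c_0w^{|h|}.
\end{equation}
Here $h$ is any of the given histories, $\rho$ is any plan consistent with $h$, and $s$ is any strategy that is consistent with $h$ and takes the inadmissible action there.

Both protocols below use the following \emph{script}, in which the responder names are numbered $1,\dots,2d$.
\begin{enumerate}
\item Both actions are admissible until someone plays $D$ or $2d$ rounds have passed. The name of a plan is the number of $C$'s that it would play before its first $D$ in these rounds, or $2d$ if there is none. The resulting history is symmetric exactly when the names are equal. The script ends here unless exactly one player has name $0$.
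\item For up to $d$ rounds the responder must play $C$, and the caller is free. If the caller first plays $D$ in the $i$th of these rounds, this step ends and index $i$ has been called. If it never does, then $\xi=0$ and the script ends.
\item For one round the caller must play $C$, and the responder is free. Its action $D$ means $\sigma_i=0$ and ends the script.
\item For one round both are free. The caller's action gives the sign of $\xi=\pm\mathbf e_i$, and the responder's gives $\sigma_i\in\{1,2\}$.
\end{enumerate}
The script has at most $2d+2$ rounds, and the ways of playing it are exactly the pairs $(0,\xi)$ and $(j,\sigma)$. Its history determines both payoffs $U$, apart from the endgame term.

\subsubsection{Discounted games}
\begin{proposition}\label{prop:disc}
There is $w_0<1$, depending only on $G$ and $v$, with the following property. If $w\in(w_0,1)$, then every exchange game with trivial endgame is implemented in $G_w$, for $u_0=v/(1-w)$ and any sufficiently small $\theta$, by a protocol that is strict on all forced histories.
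\end{proposition}
\begin{IEEEproof}
For each of the four outcomes, let $\mathbf g\in\RR^2$ be its payoff pair minus $(v,v)$. The origin is interior to the convex hull of these vectors, and $P<v<R$. So there is $c_1>0$ such that each $\mathbf y\in\RR^2$ has an outcome with $\mathbf y\cdot\mathbf g\ge c_1|\mathbf y|$, which can be taken to be $CC$ or $DD$ when $\mathbf y$ is on the diagonal. Put $c_2=\max|\mathbf g|$, $y_1=c_2^2/c_1$ and $y_2=2(y_1+c_2)+1$.

Keep a balance $\mathbf y$, initially zero, and update it after every round to $(\mathbf y-\mathbf g)/w$. If $|\mathbf y|>y_1$, prescribe an outcome as above; call this a correction round. Otherwise play the next round of the script, or $CC$ if the script has ended. When the script ends, after $t_*$ rounds in total, add $\theta w^{-t_*}(U(\rho,\rho'),U(\rho',\rho))$ to the balance. After a symmetric history the balance is on the diagonal, so these rules define a protocol.

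Let $w\ge\frac12$ and $(1/w-1)y_2\le c_1/4$. In a correction round,
\[
|\mathbf y-\mathbf g|^2\le|\mathbf y|^2-c_1|\mathbf y|\le(|\mathbf y|-c_1/2)^2.
\]
So $|\mathbf y|$ drops by at least $c_1/4$, provided $|\mathbf y|\le y_2$. Any other round gives $|\mathbf y|\le y_2-1$ before the addition. Hence the script ends within a bounded number of rounds, independently of $\theta$. For small $\theta$, the added vector has norm at most one, and $|\mathbf y|\le y_2$ forever.

Telescoping the updates gives \eqref{impl}. It also shows that after any regular history, the continuation payoff between plans is at least $v/(1-w)-y_2-1$. A violation earns at most $\max\{T,R\}+w\mu/(1-w)$. Since $v>\mu$, the difference exceeds one for $w$ close to one, which gives \eqref{strict}. None of the conditions on $w$ involves the exchange game.
\end{IEEEproof}

\subsubsection{Finitely repeated games}
In a snowdrift game, two identical strategies reach the last round with a symmetric history, and no pure action is then an equilibrium. This is why we need an endgame. Let $v_1\in(S,R)$ be the payoff of the mixed equilibrium of $G$. We call a snowdrift game \emph{borderline} if $R+v_1=T+S$.

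\begin{proposition}\label{prop:fin}
Suppose that $G$ is not a prisoner's dilemma. There are a stable endgame and a neighborhood $\mc O$ of $q^*$ with the following property. For every $d$ and all positive integer multiples $a$ of $R-P$ and $b$ of $T-S$, there is $K\in[R-P,2(R-P)]$ such that, for all large $m$, the exchange game is implemented in $G^m$ with $\theta=1$ and $u_0=mv+O(1)$. The protocol is strict on all forced histories, except for the symmetric ones of length $m-2$ when $G$ is borderline.
\end{proposition}

The proof starts from the final rounds.

\begin{lemma}\label{lem:end}
For every snowdrift game there are an even $m_1\ge2$ and a protocol for $G^{m_1}$ whose plans form a stable endgame with $R+v_E>T+m_1S$. Against $q^*$, every violation causes a strict expected loss, except at the symmetric history of length $m_1-2$ in the borderline case.
\end{lemma}
\begin{IEEEproof}
Once the players have chosen different actions, they must swap actions in every later round. These outcomes are strict equilibria of $G$ and pay at least $S$, so violations there are strictly unprofitable.

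For symmetric histories we work backward, starting from $v_0=0$. Consider a round followed by $n$ more, whose symmetric continuation has equilibrium payoff $v_n$. Call the round \emph{free} if $R+v_n<T+nS$, or if equality holds and $n\ge2$. In a free round both actions are admissible. In any other round only $C$ is, and $v_{n+1}=R+v_n$.

Suppose the actions differ in a free round, and let $g_C$ and $g_D$ be the total payoffs, from that round on, of those who played $C$ and $D$. We claim that
\begin{equation}\label{anti}
g_D>R+v_n,\qquad g_C>P+v_n.
\end{equation}
For $n=0$ these are $T>R$ and $S>P$. For $n=1$, we have $g_C=g_D=T+S>R+v_1$. For $n\ge2$, we have $g_D\ge2T+(n-1)S$ and $g_C\ge T+nS\ge R+v_n$. This proves \eqref{anti}. So the round has a unique completely mixed symmetric equilibrium, whose payoff we call $v_{n+1}$.

That payoff is a convex combination of $R+v_n$ and $g_C$. Hence $v_{n+1}\ge R+v_n$ for $n\ge1$, and some round is not free. If a round is not free, then $R+v_{n+1}>T+(n+1)S$, so every earlier round enforces $C$ strictly. Equality in a round that is not free occurs only for $n=1$ in the borderline case. Take $m_1$ even and large.

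The plans are the action sequences for the free rounds, and the mixed equilibria just found define $q^*$. As coordinates, use the conditional probability $\pi_h$ of $C$ at each free symmetric history $h$. If $y_h$ is the frequency of plans consistent with $h$, the replicator dynamics read
\[
\dot\pi_h=y_h\pi_h(1-\pi_h)\big[\pi_h(R+v_{hC}-g_D)+(1-\pi_h)(g_C-P-v_{hD})\big].
\]
Here $v_{hC}$ and $v_{hD}$ are the mean continuation payoffs after $CC$ and $DD$. They depend only on coordinates of later histories. At $q^*$ they equal $v_n$ and the bracket vanishes. So the Jacobian is triangular, and its diagonal is negative by \eqref{anti}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:fin}]
For a snowdrift game use Lemma~\ref{lem:end}. If $R>T$, use the trivial endgame and $m_1=0$. In both cases,
\begin{equation}\label{reward}
R+v_E>T+m_1\mu,\qquad R+m_1(T+S)/2>T+m_1\mu.
\end{equation}
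Write $a=n_1(R-P)$ and $b=n_2(T-S)$. Let $N=2d+2+n_2$, and let $N'$ be large. The protocol consists of the script and three further phases.

\emph{Settlement.} Outcomes are prescribed until round $2N+2N'$. After an asymmetric script, the default is to bring the total numbers of $CC$ and $DD$ to $N'$ each, and those of $CD$ and $DC$ to $N$ each. If index $i$ was called and $\sigma_i=1$, we change $\xi_in_1$ rounds from $DD$ to $CC$. If $\sigma_i=2$, we change $\xi_in_2$ rounds in which the responder earns $S$ into rounds in which it earns $T$. A negative number means the reverse change.

After a symmetric script, we prescribe only $CC$ and $DD$, with $N''$ rounds of $CC$ in total. Choose $N''$ so that
\[
K:=N'(R+P)+(N+m_1/2)(T+S)-\big[N''R+(2N+2N'-N'')P+v_E\big]
\]
lies in $[R-P,2(R-P)]$. This is possible because $K$ changes by $R-P$ when $N''$ changes by one. The difference $N''-N'$ does not grow with $N'$, so all these counts can be reached when $N'$ is large.

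\emph{Common phase.} All pairs play $m_D$ rounds of $DD$ and then $m_C$ rounds of $CC$. Here $m_C+m_D=m-2N-2N'-m_1$ and $m_CR+m_DP=mv+O(1)$.

\emph{Final phase.} In the last $m_1$ rounds, pairs with a symmetric history play the endgame. The other pairs alternate between $CD$ and $DC$.

By construction, \eqref{impl} holds with $\theta=1$. It remains to check \eqref{strict}. In the final phase it follows from Lemma~\ref{lem:end} and its proof. In the $CC$ rounds of the common phase it follows from \eqref{reward} and $R>\mu$. These cases use finitely many strict inequalities at $q^*$, which remain valid on a neighborhood $\mc O$ depending only on $G$. At any earlier history, a violation gains $O(1)$ and forfeits at least
\[
m_C(R-\mu)+m_D(P-\mu)-O(1)=m(v-\mu)-O(1).
\]
This is a strict loss for large $m$.
\end{IEEEproof}

\subsection{Trajectories with all strategies present}
Fix an exchange game and a set $\mc W$ from Proposition~\ref{prop:ex}, and a protocol that implements it as in Proposition~\ref{prop:disc} or~\ref{prop:fin}. Strategies outside $\mc T$ are \emph{mutants}. Some mutants are neutral and fail to punish, so they could shelter others. Mutants also disturb the first integral $p$. We bound both effects for all time.

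For $s\in\Sigma$, let $\hat s\in\mc T$ be the plan obtained by following $s$ and replacing each inadmissible action by the admissible one. Let $z(t)$ be the law of $\hat s$ under $x(t)$. Let $\mc B(s)$ be the set of forced histories consistent with $s$ at which $s$ violates the protocol, and put
\[
\ell(s)=\sum_{h\in\mc B(s)}w^{|h|}.
\]
The match of $s$ with a given plan reaches at most one such history, and each is reached against some plan. So $\ell(s)\le|\mc T|$.

\begin{lemma}\label{lem:mut}
There is $c_*$ such that the following holds whenever the initial mutant share $\iota$ is sufficiently small. As long as $z(t)$ stays in $\mc W$, both the mutant share and $|p(z(t))-p(z(0))|$ are at most $c_*\iota$. If $z(t)$ stays in $\mc W$ forever, then $p(z(t))$ converges, and for each $\rho$ the conditional law of $x(t)$ given $\hat s=\rho$ converges in norm to a measure $x^\rho$ concentrated on $\{\ell=0\}$.
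\end{lemma}
\begin{IEEEproof}
Finite repetitions of borderline games are treated in Appendix B. In all other cases \eqref{strict} holds at every forced history. Regard $z$ as a population of plans. Summing \eqref{strict} over $\mc B(s)$ gives
\begin{equation}\label{loss}
u(s,z)-u(\hat s,z)\le-c_0\ell(s),
\end{equation}
with equality if $\ell(s)=0$. The matches $(s,s')$ and $(\hat s,\hat s')$ agree until the first violation. Hence, for some $c_3$,
\[
|u(s,s')-u(\hat s,\hat s')|\le c_3(\ell(s)+\ell(s')).
\]
Define
\[
\bar\ell=\int\ell\,dx,\qquad
L=\int_{\Sigma\setminus\mc T}\frac{x(ds)}{x_{\hat s}}=\sum_{\rho\in\mc T}\Big(\frac{z_\rho}{x_\rho}-1\Big).
\]
The mutant share is at most $L$. Also $L(0)=O(\iota)$, because the $z_\rho$ are bounded below on $\mc W$. Since $x$ and $z$ differ only through mutants,
\[
|u(s,x)-u(s,z)|\le c_3(2L\ell(s)+\bar\ell),\qquad|u(\hat s,x)-u(\hat s,z)|\le c_3\bar\ell.
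\]
Therefore, while $L\le c_0/(8c_3)$,
\begin{equation}\label{key}
u(s,x)-u(\hat s,x)\le-\tfrac{c_0}2\ell(s)+2c_3\bar\ell.
\end{equation}
Using $x_{\hat s}\le1$, we get
\[
\dot L=\int_{\Sigma\setminus\mc T}[u(s,x)-u(\hat s,x)]\frac{x(ds)}{x_{\hat s}}
\le-\tfrac{c_0}2\bar\ell+2c_3\bar\ell L\le-\tfrac{c_0}4\bar\ell.
\]
So $L$ is nonincreasing, and $\int\bar\ell\,dt\le4L(0)/c_0$.

The measure $x(t)(ds)/x_{\hat s}(t)$ is its initial value times the exponential of $\int_0^t[u(s,x)-u(\hat s,x)]$. By \eqref{key}, this factor is uniformly bounded, and it tends to zero if $\ell(s)>0$. If $\ell(s)=0$, the integrand has absolute value at most $2c_3\bar\ell$, so the factor converges. Dominated convergence gives the measures $x^\rho$ and the convergence of $z_\rho/x_\rho$.

Finally, write $\log z_\rho=\log x_\rho+\log(z_\rho/x_\rho)$. The second term lies in $[0,L(0)]$ and converges. As a function of $\rho$, the derivative of the first term is an element of $\mc E$ plus $O(\bar\ell)$. Projecting onto $\mc E^\perp$ proves the claims about $p$.
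\end{IEEEproof}

\subsection{Global results}
\begin{theorem}\label{th:disc}
For every social dilemma $G$ and every $v\in(\mu,R)$ there is $w_0<1$ such that, for each $w\in(w_0,1)$, the game $G_w$ realizes every target at payoff $v$.
\end{theorem}

\begin{theorem}\label{th:fin}
Let $G$ be a snowdrift, stag hunt or harmony game. For every target and every $v\in(\mu,R)$ there is $m_0$ such that, for each $m\ge m_0$, the game $G^m$ realizes the target at payoff $v$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorems~\ref{th:disc} and~\ref{th:fin}]
For Theorem~\ref{th:disc}, take $w_0$ from Proposition~\ref{prop:disc}. Given a target, apply Proposition~\ref{prop:ex} with the trivial endgame, and implement the resulting game with a small $\theta$. For Theorem~\ref{th:fin}, take the endgame and $\mc O$ from Proposition~\ref{prop:fin}, and then $d$ and $a_0$ from Proposition~\ref{prop:ex}. Choose integer multiples $a$ of $R-P$ and $b$ of $T-S$ that satisfy \eqref{range}, and take $K$ from Proposition~\ref{prop:fin}. With $\theta$ small in the first case and $m$ large in the second, every match between plans pays within $\epsilon/2$ of $v$ per round.

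Let $\mc U'$ consist of the states $x$ with $z\in\operatorname{int}\mc W$, and put $\Pi(x)=\Pi(z)$. Let $\mc U\subset\mc U'$ consist of those with $|p(z)|<p_0/2$ and mutant share less than a small $\iota_0>0$. Both sets are open. Moreover, $\Pi(\mc U)=M$, since $\mc U$ contains $\mc N_0$.

Let $x(0)\in\mc U$. While $z(t)\in\mc W$, Lemma~\ref{lem:mut} gives $\|x-z\|=O(\iota_0)$, and hence
\[
\dot z=\theta X(z)+O(\iota_0).
\]
For small $\iota_0$, the trajectory cannot reach $\partial\mc Q$, by property 1) of Proposition~\ref{prop:ex}. It cannot reach $|p|=p_0$, by Lemma~\ref{lem:mut}. So it stays in $\mc U'$. For small $\iota_0$, property 3) gives (R1) with speed $\theta c$, and the bound on the mutant share gives (R3).

For (R2), define $I(z)=\sum_\rho z_\rho x^\rho$. This affine map is a right inverse of $x\mapsto z$, and $\|x(t)-I(z(t))\|\to0$. Strategies with $\ell=0$ satisfy $u(s,s')=u(\hat s,\hat s')$. Thus $I$ takes solutions of $\dot z=\theta X(z)$ to solutions of \eqref{RD}, and along our trajectory $\dot z-\theta X(z)\to0$. By Gronwall's inequality, the omega limit set of $z(t)$ is then invariant under $X$. It lies in $\{p_\infty\}\times\mc Q$, where $p_\infty=\lim p(z(t))$, and hence in $\mc N_{p_\infty}$ by property 2). So (R2) holds with $\mc M=I(\mc N_{p_\infty})$.
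\end{IEEEproof}

\begin{corollary}\label{cor}
For a social dilemma $G$, all interior trajectories of $G^m$ converge to a point for every $m$ if and only if $G$ is a prisoner's dilemma. In the other three dilemmas for all large $m$, and in all four for $w$ close to one, there are
\begin{enumerate}
\item a nonempty open set of states whose trajectories converge to nonconstant periodic orbits;
\item a nonempty open set of states whose trajectories converge to invariant three-manifolds that carry transitive Anosov flows.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Apply the theorems with $k=1$ and small $\epsilon$ to a rotation of the circle and to the geodesic flow of a closed hyperbolic surface. The latter is a transitive Anosov flow, and so are its $C^1$-small perturbations \cite{KH}. Convergence in the prisoner's dilemma is Cressman's theorem \cite{Cr96}; see Appendix C.
\end{IEEEproof}

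\subsection{Discussion}
The convergence found in \cite{RC} thus depends on the choice of four strategies. With all strategies admitted, it fails on an open set for every choice of snowdrift payoffs, once the horizon is long. The benefit of repetition depends on that choice too. Taking $v\in(S,v_1)$ and small $\epsilon$ in Theorem~\ref{th:fin} gives an open set of populations that forever earn less per round than the evolutionarily stable state of the one-shot game.

Theorem~\ref{th:disc} also bears on control. In \cite{RC} the final state is steered by changing the payoffs. Here the payoffs and the continuation probability stay fixed, and the initial composition alone selects the flow.

The theorems describe what is possible on open sets, and do not say what is typical. The oscillations we construct are slow and small, their basins may be small, and the plans use long memory. We do not claim that a single manifold $\mc M$ is asymptotically stable, since nearby populations may converge to different copies, or that every trajectory becomes dense in its limit manifold. Finally, mutants are present initially but are not supplied continually. Recurrent mutation can select very differently, as recent simulations of all four dilemmas indicate \cite{No}.

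\section{Concluding remarks}\label{sec:end}
The classical folk theorem says that equilibrium reasoning barely restricts the payoffs of a repeated game. We have shown that selection barely restricts its dynamics, and that among social dilemmas the finitely repeated prisoner's dilemma is the only exception for long horizons. Two questions remain. One is the least memory for which the result holds. The other is which of these behaviors survive execution errors or a small mutation rate.

\appendix
\subsection{Persistence of attracting manifolds}
Let $\mc N$ be a compact invariant $C^r$ submanifold, without boundary, of a flow on an open subset of a Euclidean space. We call it \emph{$\lambda$-attracting} if there are $\lambda'>\lambda$ and $0\le\lambda''<\lambda/r$ with the following two properties, uniformly on $\mc N$. The linearized flow on $T\mc N$ is $O(e^{\lambda''|t|})$ for all $t$. The induced flow on the quotient by $T\mc N$ is $O(e^{-\lambda't})$ for $t\ge0$. Such a manifold is $r$-normally hyperbolic with no unstable normal directions.

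\begin{lemma}[Fenichel \cite{Fe}; Hirsch, Pugh and Shub \cite{HPS}]\label{lem:nh}
A $\lambda$-attracting manifold $\mc N$ of a $C^r$ vector field has a neighborhood with the following property. Every sufficiently $C^r$-close field has a $\lambda$-attracting, asymptotically stable invariant $C^r$ manifold there, which contains all complete orbits that stay in the neighborhood. This manifold is the image of an embedding of $\mc N$ that tends to the inclusion in $C^r$ as the perturbation tends to zero.
\end{lemma}

\subsection{Borderline snowdrift games: proof of Lemma~\ref{lem:mut}}
Here $\Sigma$ is finite, $R+v_1=T+S$, and $\Theta=\{C,D\}$ records the action in the last round. Let $h_j$ be the regular symmetric history of length $m-2$ for name $j$. The name of a strategy $s$ is that of $\hat s$.

Let $\Sigma_1$ consist of the strategies $s$ for which either $\mc B(s)$ contains a history other than the $h_j$, or $h_j\in\mc B(s)$ and $s$ plays $D$ again after the outcome $(D,C)$ at $h_j$. Among the remaining strategies of name $j$, call $s$ a \emph{prober} if it plays $D$ at $h_j$. Call it \emph{lenient} if it plays $C$ at $h_j$ and $C$ again after $(C,D)$. Let $\bar y$, $y_j$ and $y_j'$ be the shares of $\Sigma_1$, of these probers and of these lenient strategies.

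Put $\vartheta=(T-P)/(T-P-R+S)$. Then
\[
\vartheta R+(1-\vartheta)T=\vartheta S+(1-\vartheta)P=v_1.
\]
If $h_j\in\mc B(s)$, let $\rho_C$ and $\rho_D$ be the types that agree with $\hat s$ except that $\tau=C$ and $\tau=D$, and set $\tilde x_s=x_{\rho_C}^{\vartheta}x_{\rho_D}^{1-\vartheta}$. For all other $s$, set $\tilde x_s=x_{\hat s}$.

Consider the last two rounds against an opponent of name $j$ outside $\Sigma_1$. The combination $\vartheta u(\rho_C,\cdot)+(1-\vartheta)u(\rho_D,\cdot)$ earns exactly $T+S$ there. A prober earns at most $P+T$ against a prober, $T+R$ against a lenient opponent, and $T+S$ otherwise. A lenient strategy earns $T-R$ less than its plan against a prober. There are no other payoff differences outside $\Sigma_1$. Against plans, a member of $\Sigma_1$ has a strict loss, by \eqref{strict} or because $T+P<T+S$. Therefore, for some $c_4>0$, while $z\in\mc W$ and mutants are sufficiently rare,
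\[
\frac{d}{dt}\log\frac{x_s}{\tilde x_s}\le
\begin{cases}
-c_4,&s\in\Sigma_1,\\
-(S-P)y_j+(R-S)y_j'+O(\bar y),&s\text{ a prober},\\
-(T-R)y_j+O(\bar y),&s\text{ lenient},\\
O(\bar y),&\text{otherwise}.
\end{cases}
\]
In the same region, $1/c_5\le\tilde x_s\le c_5$ for some $c_5$. Let $L$ be the weighted sum of $x_s/\tilde x_s$ over all mutants, with weight $c_5^2(R-S)/(T-R)$ for lenient strategies and weight one for the others. Then $L$ is comparable to the mutant share. In $\dot L$, the terms in $y_jy_j'$ have a nonpositive total. So, for small $L$,
\[
\dot L\le-\frac{c_4}{2c_5}\,\bar y-\frac{S-P}{c_5}\sum_jy_j^2.
\]
Hence the mutant share stays $O(\iota)$, and $\int(\bar y+\sum_jy_j^2)\,dt=O(\iota)$. All derivatives are bounded, so $\bar y$ and the $y_j$ tend to zero. For each remaining mutant, the derivative of $\log(x_s/x_{\hat s})$ is bounded above by an integrable function, so $x_s/x_{\hat s}$ converges. This gives the measures $x^\rho$.

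Finally, for $s'\notin\Sigma_1$, the difference $u(\rho,s')-u(\rho,\hat s')$ depends on the plan $\rho$ only through $(j,\tau)$, and so lies in $\mc E$. The earlier argument for $p$ therefore applies with $\bar y$ in place of $\bar\ell$.\hfill$\blacksquare$

\subsection{The finitely repeated prisoner's dilemma}
We include a proof of Cressman's theorem, to make clear that only $T>R>P>S$ is needed. Fix an interior trajectory. Let $x(h)$ be the share of strategies consistent with $h$, and $x(h,C)$ the share of those that also play $C$ at $h$.

We claim that if $\int x(\bar h)\,dt=\infty$, then every $s$ counted in $x(h,C)$ either has $x_s$ integrable or satisfies $x_s/x(h)\to0$. We use backward induction on $|h|$. Suppose that $x_s$ is not integrable. Let $s^*$ agree with $s$, except that it plays $D$ at $h$ and at all its extensions. With $c_6=\min\{T-R,P-S\}$,
\[
u(s^*,x)-u(s,x)\ge c_6\,x(\bar h)-(T-P)\sum_{h'}x(\bar h',C),
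\]
where $h'$ runs over the proper extensions of $h$, of length less than $m$, that are consistent with $s$. Since $x(h')\ge x_s$, the induction hypothesis applies to each $\bar h'$. So the sum is at most $o(1)\,x(\bar h)$ plus an integrable function. Therefore
\begin{equation}\label{pd}
\frac{x_s(t)}{x_{s^*}(t)}=O\Big(\exp\Big(-\frac{c_6}{2}\int_0^tx(\bar h)\Big)\Big),
\end{equation}
which proves the claim because $x_{s^*}\le x(h)$.

Now let $h^n$ consist of $n$ mutual defections, so that $x(h^0)=1$. If $1-x(h^n)$ is integrable, then so is $x(h^n,C)$ by \eqref{pd}, and hence so is $1-x(h^{n+1})$. Thus the share of strategies that ever cooperate first is integrable, and it tends to zero because its derivative is bounded. The payoff differences among the other strategies are then integrable, so their ratios converge. Hence $x(t)$ converges.\hfill$\blacksquare$

\end{document}
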